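\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}

\title[One map against all summation processes]
{The Winding Number at H\"older Exponent $1/3$:\\
One Map and Its Conjugate Defeat All Summation Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
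Frank and Ivanisvili proved that no summation process for the series $\sum_n n\,|\wh f(n)|^2$ yields the degree of every $1/3$-H\"older map $f:\T\to\Sone$. We give a short proof of their theorem. Using a lacunary series and Schauder's fixed point theorem, we construct a $1/3$-H\"older map of degree zero with $|\wh f(n)|=|\wh f(-n)|$ for all $n\geq2$, but not for $n=1$. Every summation process fails on this map or on its complex conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/(2\pi\Z)$ and let $\Sone$ be the unit circle in $\C$. A continuous map $f:\T\to\Sone$ has a continuous phase $\varphi:\R\to\R$, with $f=e^{i\varphi}$, and its degree is the integer $\deg f=(\varphi(2\pi)-\varphi(0))/(2\pi)$. We write
\[
 \av{g}:=\int_\T g(x)\,\frac{dx}{2\pi},
 \qquad
 \wh g(n):=\av{g\,e^{-inx}}
\]
for the mean and the Fourier coefficients of a function $g$ on $\T$.

For smooth $f$, Parseval's identity turns $\deg f=-i\av{\overline f f'}$ into Brezis's formula
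\begin{equation}\label{eq:degree}
 \deg f=\sum_{n\in\Z}n\,|\wh f(n)|^2 \,;
\end{equation}
see \cite{BrezisNirenberg1995,Brezis2006}. For rougher maps one can try to rescue \eqref{eq:degree} by inserting convergence factors. By work of Kahane \cite{Kahane2005} and Brezis \cite{Brezis2006}, the factors $\sin(n\varepsilon)/(n\varepsilon)$ succeed on $W^{1/3,3}(\T;\Sone)$, and hence on $C^{0,\alpha}(\T;\Sone)$ for $\alpha>1/3$. Kahane also showed that they fail on $C^{0,1/3}(\T;\Sone)$. Brezis \cite[Open Problem~5.6]{Brezis2023} asked whether other factors do better, and Frank and Ivanisvili \cite[Theorem~1.1]{FrankIvanisvili2026} showed that they do not. Our aim is to give a short, self-contained proof of their result.

\begin{theorem}[Main theorem; Frank--Ivanisvili]\label{thm:main}
Suppose that the complex numbers $\sigma_{n,\varepsilon}$, where $n\in\Z$ and $0<\varepsilon<1$, satisfy
\begin{align}
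 &\sup_{n\in\Z}|n\,\sigma_{n,\varepsilon}|<\infty
 &&\text{for each }\varepsilon,\label{eq:bounded}\\
 &\lim_{\varepsilon\downarrow0}\sigma_{n,\varepsilon}=1
 &&\text{for each }n.\label{eq:pointwise}
\end{align}
Then, for some $f\in C^{0,1/3}(\T;\Sone)$, the sums
\[
 S_\varepsilon(f):=\sum_{n\in\Z}n\,|\wh f(n)|^2\sigma_{n,\varepsilon}
\]
do not tend to $\deg f$ as $\varepsilon\downarrow0$.
\end{theorem}

A family with the properties \eqref{eq:bounded} and \eqref{eq:pointwise} is called a \emph{summation process}. We obtain Theorem~\ref{thm:main} from the following statement, in which no summation process appears.

\begin{theorem}[Asymmetry at a single frequency]\label{thm:map}
For every sufficiently small $\kappa>0$ there is an $f\in C^{0,1/3}(\T;\Sone)$ with $\deg f=0$ and
\begin{equation}\label{eq:asymmetry}
 |\wh f(n)|^2-|\wh f(-n)|^2=
 \begin{cases}
 \kappa,&n=1,\\
 0,&n\geq2.
 \end{cases}
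\end{equation}
\end{theorem}

For this map $S_\varepsilon(f)-S_\varepsilon(\overline f)=\kappa(\sigma_{1,\varepsilon}+\sigma_{-1,\varepsilon})$ tends to $2\kappa$, although $f$ and $\overline f$ both have degree zero.

\begin{remark}
(a) Our counterexample has degree zero and, up to conjugation, is the same for all processes. In \cite{FrankIvanisvili2026} the map depends on the process and its degree is not controlled. The choice between $f$ and $\overline f$ cannot be avoided, because each individual map has its degree recovered by some process \cite{Cieszynski2026}.\\
(b) For even processes, meaning $\sigma_{-n,\varepsilon}=\sigma_{n,\varepsilon}$, the limit can be prescribed. Given $\lambda>0$, take a large integer $N$, apply Theorem~\ref{thm:map} with $\kappa=\lambda/N$, and set $g(x):=f(Nx)$. Then $\deg g=0$ and $S_\varepsilon(g)=\lambda\sigma_{N,\varepsilon}\to\lambda$ for every even process, while $S_\varepsilon(\overline g)\to-\lambda$. Kahane \cite{Kahane2005} obtained prescribed limits for the factors $\sin(n\varepsilon)/(n\varepsilon)$; compare \cite[Remark~1.2(d)]{FrankIvanisvili2026}.\\
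(c) As noted in \cite{FrankIvanisvili2026}, the counterexample also lies in $C^{0,\alpha}$ for $\alpha\leq1/3$ and in $W^{1/p,p}$ for $p>3$, so it covers all the spaces in Brezis's question.
\end{remark}

\subsection*{Historical remarks}

Korevaar \cite{Korevaar1999} found continuous maps for which \eqref{eq:degree} fails under symmetric summation and under Abel--Poisson summation. Bourgain and Kozma \cite{BourgainKozma2007} later produced two continuous maps of different degrees whose Fourier coefficients have equal moduli, which excludes every process on $C(\T;\Sone)$. Whether there is such a pair in a H\"older class is part of \cite[Open Problem~5.5]{Brezis2023}, and we do not settle that question. Cieszy\'nski \cite{Cieszynski2026} excluded every process on $C^{0,\alpha}(\T;\Sone)$ for $\alpha<1/3$, and the endpoint was reached in \cite{FrankIvanisvili2026}.

\subsection*{Structure of the proof}

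There are two ingredients.

$\bullet$ We take the \emph{imaginary part} of $f$ to be a lacunary series. More precisely, $f=\sqrt{1-\rho^2v^2}-i\rho v$, where $\rho$ is small and $v=\sum_{k\geq0}b_k2^{-k/3}\sin(2^kx)$. The left side of \eqref{eq:asymmetry} then vanishes automatically unless $n$ is a power of two. This leaves one equation for each unknown $b_k$.

$\bullet$ These equations say that the partial sums $\sum_{|n|\leq2^k}n|\wh f(n)|^2$, which we think of as fluxes, do not depend on $k$. After normalization they read $b_k^2b_{k+1}+o(1)=1$ as $\rho\to0$, uniformly in $k$. Schauder's theorem provides an exact solution.

\medskip

We solve the equations in Section~\ref{sec:flux} and deduce both theorems in Section~\ref{sec:main}. Schauder's theorem is the only result that we use beyond calculus and basic facts on Fourier series.

\medskip

The closest earlier work is \cite{FrankIvanisvili2026}. It obtains an identity equivalent to \eqref{eq:asymmetry} for a signed average over infinitely many maps, by means of an atomic decomposition, a fifth-order expansion and a Neumann series. The Baire category theorem and an average over translations are then used to pass to the limit under that signed average. Once \eqref{eq:asymmetry} holds for a single map, none of these steps is needed. The idea of isolating the frequency one comes from that paper, as does the comparison of $f$ with $\overline f$, which also occurs in \cite{Cieszynski2026}.

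The series $v$ with all $b_k=1$ is a multiple of the function introduced by Kahane \cite{Kahane2005}, and Lemma~\ref{lem:quadratic} is a variant of his cubic identity. Lemma~\ref{lem:estimate} is a one-dimensional relative of the flux estimates in the theory of Onsager's conjecture \cite{ConstantinETiti1994,CCFS2008}. The unperturbed equations $b_k^2b_{k+1}=1$ describe the constant-flux steady state of the dyadic model of turbulence \cite{CFP2007}.

\section{A lacunary series with constant flux}\label{sec:flux}

Let $K\subset C(\T;\R)$ be the set of all functions
\begin{equation}\label{eq:K}
 v(x)=\sum_{j\geq0}b_j\,2^{-j/3}\sin(2^jx)
 \qquad\text{with}\quad \tfrac12\leq b_j\leq2\ \text{ for all } j \,.
\end{equation}
For $v\in K$ and $k\geq0$, let $v_k$ be the sum of the terms with $j\leq k$. The norm $\|g\|_A:=\sum_n|\wh g(n)|$ dominates $\|g\|_\infty$ and is submultiplicative. Since $\sum_{j\geq0}2^{-j/3}<5$, summing geometric series gives
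\begin{equation}\label{eq:bounds}
 \|v\|_A,\ \|v_k\|_A\leq10,
 \qquad
 \|v-v_k\|_A\leq10\cdot2^{-k/3},
 \qquad
 \|v_k'\|_A\leq10\cdot2^{2k/3}.
\end{equation}

In this section we prove the following.

\begin{proposition}[Constant flux]\label{prop:flux}
For every sufficiently small $\rho\in(0,1/20)$ there is a $v\in K$ such that
\begin{equation}\label{eq:flux}
 \big\langle\sqrt{1-\rho^2v^2}\;v_k'\big\rangle=-2^{-7/3}\rho^2
 \qquad\text{for all}\ k\geq0 \,.
\end{equation}
\end{proposition}

We treat separately the quadratic term in the expansion of the square root and the remainder.

\subsection{The quadratic term and the remainder}

In the next two proofs we abbreviate $w:=v_k$ and $h:=v-v_k$. The frequencies of $w$ and $w'$ lie in $\{1\leq|n|\leq2^k\}$, and those of $h$ are nonzero multiples of $2^{k+1}$.

\begin{lemma}[Quadratic identity]\label{lem:quadratic}
For all $v\in K$ and $k\geq0$,
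\[
 \av{v^2v_k'}=2^{-4/3}\,b_k^2\,b_{k+1} \,.
\]
\end{lemma}

\begin{proof}
We expand
\[
 \av{v^2w'}=\av{w^2w'}+\av{h^2w'}+\av{(w^2)'h} \,.
\]
The first term is the mean of a derivative, so it is zero. The second is zero because the frequencies of $h^2$ are multiples of $2^{k+1}$ and those of $w'$ are not. Finally, $w^2$ is a cosine polynomial with top term $-\frac12b_k^22^{-2k/3}\cos(2^{k+1}x)$. Hence $(w^2)'$ has top term $b_k^22^{k/3}\sin(2^{k+1}x)$, and only this term shares a frequency with $h$. Therefore
\[
 \av{(w^2)'h}=\tfrac12\cdot b_k^22^{k/3}\cdot b_{k+1}2^{-(k+1)/3}=2^{-4/3}\,b_k^2\,b_{k+1} \,.\qedhere
\]
\end{proof}

\begin{lemma}[Uniform flux estimate]\label{lem:estimate}
Let $R\in C^2([-10,10];\R)$ and $M:=\max|R''|$. For all $v\in K$ and $k\geq0$,
\[
 |\av{R(v)\,v_k'}|\leq1500\,M \,.
\]
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
 R(v)=R(w)+R'(w)h+E,
 \qquad |E|\leq\tfrac12Mh^2 \,.
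\]
We multiply by $w'$ and take means. The function $R(w)w'$ is the derivative of a periodic function, so its mean is zero. By \eqref{eq:bounds},
\[
 |\av{Ew'}|\leq\tfrac12M\|h\|_\infty^2\|w'\|_\infty\leq500\,M \,.
\]
For the remaining term, note that all frequencies of $hw'$ satisfy $|n|\geq2^{k+1}-2^k=2^k$. Integrating its absolutely convergent Fourier series term by term, we find $G\in C^1(\T)$ with
\[
 G'=hw',
 \qquad
 \|G\|_\infty\leq2^{-k}\|h\|_A\|w'\|_A\leq100\cdot2^{-2k/3} \,.
\]
An integration by parts now gives
\[
 |\av{R'(w)hw'}|=|\av{R''(w)w'G}|\leq M\|w'\|_\infty\|G\|_\infty\leq1000\,M \,.\qedhere
\]
\end{proof}

\subsection{Proof of the constant flux proposition}

We recall Schauder's theorem \cite{Schauder1930}: \emph{a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.}

\begin{proof}[Proof of Proposition~\ref{prop:flux}]
\emph{Step 1.} For $0<\rho<1/20$, define $R_\rho$ on $[-10,10]$ by
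\[
 \sqrt{1-\rho^2s^2}=1-\frac{\rho^2}{2}\big(s^2+R_\rho(s)\big) \,.
\]
Then $R_\rho''(s)=2(1-\rho^2s^2)^{-3/2}-2$, which tends to zero uniformly on $[-10,10]$ as $\rho\to0$. For $v\in K$ set
\[
 F_k(v):=-2^{7/3}\rho^{-2}\big\langle\sqrt{1-\rho^2v^2}\;v_k'\big\rangle \,,
\]
so that \eqref{eq:flux} means $F_k(v)=1$ for all $k$. By $\av{v_k'}=0$ and Lemma~\ref{lem:quadratic},
\[
 F_k(v)=b_k^2b_{k+1}+2^{4/3}\av{R_\rho(v)\,v_k'} \,.
\]
By Lemma~\ref{lem:estimate}, for all sufficiently small $\rho$ the last term has modulus at most $1/16$, simultaneously for all $v\in K$ and $k\geq0$. Fix such a $\rho$. Since $b_k^2b_{k+1}\geq1/8$, we obtain
\begin{equation}\label{eq:comparable}
 \tfrac12\,b_k^2b_{k+1}\leq F_k(v)\leq2\,b_k^2b_{k+1}
 \qquad\text{for all}\ v\in K,\ k\geq0 \,.
\end{equation}

\medskip

\emph{Step 2.} For $v\in K$ with coefficients $b_k$, put
\[
 b_k^*:=\frac{b_k}{\sqrt{F_k(v)}} \,.
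\]
By \eqref{eq:comparable}, $(b_k^*)^{-2}$ lies between $\frac12b_{k+1}\geq\frac14$ and $2b_{k+1}\leq4$. Thus $\frac12\leq b_k^*\leq2$, and the coefficients $b_k^*$ define an element $Tv$ of $K$.

The set $K$ is convex. By the tail bound in \eqref{eq:bounds}, uniform convergence in $K$ is equivalent to convergence of each coefficient $b_k$. Hence $K$ is compact in $C(\T;\R)$, by a diagonal argument. Moreover, each $b_k^*$ is a continuous function of $v\in K$, so $T:K\to K$ is continuous. By Schauder's theorem, $Tv=v$ for some $v\in K$. For this $v$ we have $b_k^*=b_k$, that is, $F_k(v)=1$, for all $k\geq0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to translate \eqref{eq:flux} into a statement about Fourier coefficients.

\subsection{Proof of Theorem~\ref{thm:map}}

Write $\kappa=2^{-4/3}\rho^3$. For small $\kappa>0$, Proposition~\ref{prop:flux} applies to this $\rho$ and provides a function $v\in K$. We set
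\[
 u:=\sqrt{1-\rho^2v^2},
 \qquad
 f:=u-i\rho v \,.
\]
Then $|f|=1$, and $\deg f=0$ because $\operatorname{Re}f>0$.

If $0<|x-y|\leq1$, choose $k\geq0$ with $2^{-k-1}<|x-y|\leq2^{-k}$. By \eqref{eq:bounds},
\[
 |v(x)-v(y)|\leq\|v_k'\|_\infty|x-y|+2\|v-v_k\|_\infty
 \leq30\cdot2^{-k/3}\leq60\,|x-y|^{1/3} \,.
\]
Thus $v\in C^{0,1/3}$. As $|\rho v|\leq1/2$, the map $f$ is a Lipschitz function of $v$, and so $f\in C^{0,1/3}(\T;\Sone)$.

For $n\geq1$, let $c_n:=\av{u\cos(nx)}$ and $s_n:=\av{v\sin(nx)}$. Since $u$ is even and $v$ is odd, we have $\wh f(\pm n)=c_n\mp\rho s_n$, and therefore
\begin{equation}\label{eq:product}
 |\wh f(n)|^2-|\wh f(-n)|^2=-4\rho\,c_ns_n \,.
\end{equation}
If $n$ is not a power of two, then $s_n=0$. If $n=2^k$, then $v_k'-v_{k-1}'=2ns_n\cos(nx)$, with the convention $v_{-1}:=0$. Hence, by \eqref{eq:flux},
\[
 2n\,c_ns_n=\av{uv_k'}-\av{uv_{k-1}'}=
 \begin{cases}
 -2^{-7/3}\rho^2,&k=0,\\
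 0,&k\geq1.
 \end{cases}
\]
Consequently \eqref{eq:product} equals $2^{-4/3}\rho^3=\kappa$ for $n=1$ and vanishes for $n\geq2$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\kappa>0$ and $f$ as in Theorem~\ref{thm:map}. Both $f$ and $\overline f$ belong to $C^{0,1/3}(\T;\Sone)$ and have degree zero. The series $S_\varepsilon(f)$ and $S_\varepsilon(\overline f)$ converge absolutely, by \eqref{eq:bounded} and Parseval's identity. Since $|\wh{\overline f}(n)|=|\wh f(-n)|$, equations \eqref{eq:asymmetry} and \eqref{eq:pointwise} give
\[
 S_\varepsilon(f)-S_\varepsilon(\overline f)
 =\sum_{n\in\Z}n\,\sigma_{n,\varepsilon}\big(|\wh f(n)|^2-|\wh f(-n)|^2\big)
 =\kappa\,(\sigma_{1,\varepsilon}+\sigma_{-1,\varepsilon})
 \longrightarrow2\kappa\neq0 \,.
\]
So $S_\varepsilon(f)$ and $S_\varepsilon(\overline f)$ cannot both tend to zero, and at least one of the maps $f$ and $\overline f$ has the required property.
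\qed

\end{document}
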